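\documentclass{article}

\usepackage{a4, amsmath, amsthm, amssymb, mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
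\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{\sf A short construction of the moduli spaces of sheaves\\ associated with oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schmitt's theorem that the semistable representations of an oriented tree in coherent sheaves have a projective moduli space. For every choice of the polynomial parameters, this space is obtained directly as a closed subscheme of a moduli space of finite dimensional representations. The proof applies to any quiver without oriented cycles.
\end{abstract}

\section*{Introduction}

A representation of a quiver $Q$ on a polarized projective manifold $X$ has a coherent sheaf at each vertex and a homomorphism along each arrow. For oriented trees, Schmitt \cite{Sch1} introduced the notion of $\vartheta$-semistability and proved that the semistable representations with given Hilbert polynomials have a projective moduli scheme. The tree $\bullet\to\bullet$ gives the holomorphic triples of Bradlow and Garc\'\i a-Prada \cite{BG}. This note contains a short proof of Schmitt's theorem for all of his parameters. These weight the vertices by polynomials, possibly of different degrees.

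The proof in \cite{Sch1} uses Gieseker's method. It needs a decomposition theorem for one parameter subgroups, proved by induction over the tree, a second induction over the degrees of the weights, and the properness of a Gieseker map. Schmitt later treated arbitrary quivers, with constant weights, through his theory of decorated tuples \cite{Sch2}.

The work closest to ours is the functorial construction of \'Alvarez-C\'onsul and King \cite{AK}. They replace a sheaf by the Kronecker module of its sections in two twists and then apply King's theorem \cite{Ki}. Greb, Ross, and Toma \cite{GRT} extended this to several polarizations. For quiver sheaves, \'Alvarez-C\'onsul \cite{Al} describes the main steps of a construction, and Maslovari\'c and Sepp\"anen \cite{MSe} carry out the functorial method for multi-Gieseker semistability, which again has constant weights. In \cite{AK} and \cite{MSe}, the moduli space first appears as a locally closed subscheme of King's space. Its projectivity is a separate theorem, proved in \cite{AK} by Langton's method.

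We take the passage to spaces of sections from \cite{AK}, and the way of excluding torsion from Simpson \cite{Si}. Two observations make the proof short.
\begin{itemize}
\item Cutting the Harder--Narasimhan filtrations of all the vertex sheaves at \emph{one and the same} very negative slope gives a sub-representation, and what is cut off contributes negatively to $\vartheta$ at every vertex separately. This one fact yields boundedness, the criterion for semistability in terms of sections, and the control of limit points. The relative size of the weights never enters.
\item By Lagrange interpolation, $d+2$ twists, where $d=\dim X$, carry a weight in King's sense which matches $\vartheta$ exactly, including the cases of equality.
\end{itemize}
That Harder--Narasimhan filtrations respect the arrows is well known, see, e.g., \cite[Rem.~2.4]{MSc}, and treating subsheaves of very negative slope separately goes back to Simpson and Le Potier, see \cite[\S4.4]{HL}. Our contribution is the use of the common cut just described, together with the interpolation. As a result, both inductions, the decomposition theorem, and the Gieseker space of \cite{Sch1} disappear. Nor do we need the adjoint functor of \cite{AK}, a proof that semistability is open, or a version of Langton's theorem.

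\subsection*{Notations and conventions}

Schemes are defined over $\C$, and $X$ is a connected projective manifold of dimension $d\ge1$ with an ample line bundle $\Oh_X(1)$. (The case of a point is King's theorem.) We write $P(F)$ for the Hilbert polynomial of a coherent sheaf $F$ and $e$ for the leading coefficient of $P(\Oh_X)$. Thus the coefficient of $x^d$ in $P(F)$ is $e\rk F$. Polynomials are ordered by their values at large integers. For $\rk F>0$, we normalize the slope $\mu(F)$ by
\[
P(F)=e\rk F\cdot\bigl(x^d+d\,\mu(F)\,x^{d-1}+\cdots\bigr).
\]
It is an increasing affine function of $\deg F/\rk F$. The \emph{HN slopes} of a torsion free sheaf are the slopes of the factors of its slope Harder--Narasimhan filtration, and $\mu_{\max}$ is the largest of them. We use the basic properties of this filtration and of Castelnuovo--Mumford regularity freely \cite[\S\S1.6, 1.7]{HL}. The letter $p$ denotes a projection $S\times X\to S$.

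\section{Statement of the main result}

\subsection*{Representations of quivers}

Let $Q=(V,A,t,h)$ be a finite quiver without oriented cycles. A \emph{representation} $E$ consists of coherent sheaves $E_i$ on $X$, $i\in V$, and homomorphisms $\varphi_a\colon E_{t(a)}\to E_{h(a)}$, $a\in A$. Its \emph{type} is the tuple $(P(E_i),i\in V)$. We attribute a property of sheaves to $E$ if all the $E_i$ have it. Torsion subsheaves and saturations, formed at each vertex, are respected by the arrows. A \emph{family} over a noetherian scheme $S$ is a representation in $S$-flat coherent sheaves on $S\times X$.

\subsubsection*{Semistability}

Fix a type $\ul P=(P_i,i\in V)$ with ranks $r_i>0$. Fix also positive polynomials $\kappa_i\in\Q[x]$, and polynomials $q_i\in\Q[x]$ with leading term $ex^d$, such that $\sum_i\kappa_i(P_i-r_iq_i)=0$. Put
\begin{equation}\label{theta}
\vartheta(E):=\sum_{i\in V}\kappa_i\cdot\bigl(P(E_i)-q_i\rk E_i\bigr).
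\end{equation}
This function is additive in short exact sequences, vanishes on representations of type $\ul P$, and is positive on non-zero torsion representations.

We call $E$ \emph{semistable} if $\vartheta(E)=0$ and $\vartheta(F)\le0$ for all sub-representations $F$, and \emph{stable} if in addition $\vartheta(F)<0$ for $0\ne F\ne E$. A \emph{Jordan--H\"older filtration} of a semistable $E$ is a maximal chain of sub-representations on which $\vartheta$ vanishes. The direct sum $\gr E$ of its factors is semistable of the same type as $E$. Two semistable representations are \emph{S-equivalent} if these direct sums are isomorphic.

\begin{Ex}[Schmitt's parameters]\label{Schmitt}
In \cite{Sch1}, $Q$ is an oriented tree, and one is given positive rational numbers $b_a$, $a\in A$, and positive polynomials $\sigma_i\in\Q[x]$, $i\in V$, of degree less than $d$. With $\check\sigma_i:=\prod_{k\ne i}\sigma_k$, the function used there is
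\begin{align*}
\sum_{a\in A}b_a\Bigl[\ &\check\sigma_{t(a)}\Bigl(P(E_{t(a)})-\rk E_{t(a)}\frac{P_{t(a)}-\sigma_{t(a)}}{r_{t(a)}}\Bigr)\\
+\ &\check\sigma_{h(a)}\Bigl(P(E_{h(a)})-\rk E_{h(a)}\frac{P_{h(a)}+\sigma_{h(a)}}{r_{h(a)}}\Bigr)\Bigr].
\end{align*}
Set $b_i^+:=\sum_{h(a)=i}b_a$ and $b_i^-:=\sum_{t(a)=i}b_a$. Collecting the terms at each vertex gives (\ref{theta}) with
\[
\kappa_i=(b_i^++b_i^-)\,\check\sigma_i,\qquad
q_i=\frac1{r_i}\Bigl(P_i+\frac{b_i^+-b_i^-}{b_i^++b_i^-}\,\sigma_i\Bigr),
\]
and $\sum_i\kappa_i(P_i-r_iq_i)=(\prod_k\sigma_k)\sum_i(b_i^--b_i^+)=0$. Here the tree is understood to have an arrow, as the sum is empty otherwise. For a single vertex, $\kappa=1$ and $q=P/r$ give Gieseker semistability.
\end{Ex}

\subsection*{The main result}

Let $\ul{\rm M}^{ss}(S)$ and $\ul{\rm M}^{s}(S)$ be the sets of isomorphism classes of families of type $\ul P$ over $S$ whose geometric fibres are semistable and stable, respectively. Nothing below changes if one also identifies families which differ by a line bundle from $S$, or which are isomorphic locally on $S$.

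\begin{Thm}\label{main}
{\rm i)} There are a projective scheme $\cM$ and a natural transformation $T\colon\ul{\rm M}^{ss}\to h_{\cM}$ such that every natural transformation $T'\colon\ul{\rm M}^{ss}\to h_{\cM'}$ to a scheme $\cM'$ equals $h(\rho)\circ T$ for a unique morphism $\rho\colon\cM\to\cM'$.

{\rm ii)} Under $T$, the S-equivalence classes of semistable representations of type $\ul P$ correspond bijectively to the closed points of $\cM$.

{\rm iii)} The transformation $T$ makes an open subscheme $\cM^s\subset\cM$ a coarse moduli scheme for $\ul{\rm M}^{s}$.
\end{Thm}

By Example~\ref{Schmitt}, this contains the main theorem of \cite{Sch1}. Replacing $\Oh_X(1)$ by $\Oh_X(k)$, and $x$ by $kx$ in all polynomials, leaves the functors unchanged. So we assume from now on that $\Oh_X(1)$ is very ample.

\subsection*{Results used in the proof}

We quote four classical theorems. The first three concern single sheaves and are also used in \cite{Sch1}. The fourth concerns vector spaces.

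\begin{itemize}
\item[(A)] \emph{Maruyama} \cite[Thm.~3.3.7]{HL}. The torsion free sheaves with a given Hilbert polynomial and a given upper bound on $\mu_{\max}$ form a bounded family. In particular, they are all $n$-regular for some $n$.

\item[(B)] \emph{Le Potier--Simpson} \cite[Thm.~3.3.1]{HL}. Given $r$, there is a constant $B$ such that, for all torsion free sheaves $F\ne0$ of rank at most $r$ and all integers $n$,
\[
h^0(F(n))\le e\rk F\cdot\max\{0,\ n+\mu_{\max}(F)+B\}^d .
\]

\item[(C)] \emph{Grothendieck} \cite[\S2.2, Prop.~2.3.1]{HL}. For a finite dimensional vector space $U$, the flat families of quotients $U\otimes\Oh_X(-m)\to F$ with Hilbert polynomial $P$ are represented by a projective scheme $\Quot$, in which the torsion free quotients form an open subscheme. For $n\gg0$, the maps $U\otimes H^0(\Oh_X(n-m))\to H^0(F(n))$ define a closed immersion of $\Quot$ into the Grassmannian of $P(n)$-dimensional quotients.

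\item[(D)] \emph{King} \cite[Props.~3.1, 3.2, 4.3]{Ki}. Let $\fR$ be the affine space of representations of a finite quiver without oriented cycles on fixed finite dimensional vector spaces, and $G$ the product of their general linear groups. Let $\theta$ be a rational linear function of dimension vectors. Define $\theta$-(semi)stability, $\gr$, and S-equivalence as above. (King uses the opposite sign.) Then the semistable locus $\fR^{ss}$ is open and has a good quotient $\pi\colon\fR^{ss}\to\cN$ by $G$, with $\cN$ projective. Two closed points have the same image if and only if they are S-equivalent. The stable locus is the preimage of an open subset $\cN^s$.
\end{itemize}

\begin{Rem}
No decomposition theorem like that of \cite{Sch1} is involved in (D). Since $\fR$ is affine, the Hilbert--Mumford criterion only concerns one parameter subgroups which have a limit at the given point. These are the ones whose weight filtration consists of sub-representations $N_k$, and their pairing with the character is, up to sign, $\sum_k\theta(N_k)$. This is the whole weight computation in \cite{Ki}.
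\end{Rem}

\section{Interpolation of the rank}

The function $\vartheta$ involves ranks, whereas (D) will only see dimensions of spaces of sections. We need to express the former by the latter, with positive coefficients. The usual approximation of $\rk F_i$ by $r_iP(F_i)(l)/P_i(l)$ does not suffice: with several vertices, its error need not vanish when $\vartheta(F)=0$. In the next lemma the error is a combination of values of $\vartheta(F)$ itself.

\begin{Lem}\label{inter}
Let $\tau_i$, $i\in V$, be positive rational numbers, and let $l_0<\dots<l_{d-1}$ be integers at which all $\kappa_i$ are positive. For every sufficiently small rational $\eps>0$, there are an integer $l_d>l_{d-1}$ and positive rational numbers $w_{ij}$ such that, for every representation $F$,
\[
\sum_{i\in V}\sum_{j=0}^d w_{ij}\,P(F_i)(l_j)=\sum_{i\in V}\tau_i\rk F_i+\eps\sum_{j<d}\vartheta(F)(l_j).
\]
\end{Lem}

\begin{proof}
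For small $\eps$, the numbers $s_i:=\tau_i-\eps\sum_{j<d}\kappa_i(l_j)q_i(l_j)$ are positive. The right hand side equals
\[
\sum_{i\in V}\Bigl(s_i\rk F_i+\eps\sum_{j<d}\kappa_i(l_j)P(F_i)(l_j)\Bigr).
\]
For any $l_d>l_{d-1}$, the coefficient of $x^d$ in Lagrange's formula for $P(F_i)$ gives
\[
\rk F_i=\sum_{j=0}^d\gamma_jP(F_i)(l_j),\qquad \gamma_j:=\frac1{e\prod_{k\ne j}(l_j-l_k)}.
\]
So the identity holds with $w_{id}:=s_i\gamma_d>0$ and $w_{ij}:=s_i\gamma_j+\eps\kappa_i(l_j)$ for $j<d$. The latter numbers are positive for large $l_d$, because $\gamma_j\to0$ as $l_d\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that there is a semistable representation of type $\ul P$; otherwise take $\cM=\varnothing$.

\subsection*{Boundedness}

Take $B$ from (B) for $r:=\max_ir_i$. Since each $q_i$ has leading term $ex^d$, we can fix first $c\ll0$ and then $m_0$ such that
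\begin{equation}\label{cut}
\kappa_i(n)>0,\qquad n+c+B>0,\qquad e\,(n+c+B)^d<q_i(n)\qquad(i\in V,\ n\ge m_0).
\end{equation}
Call a sheaf \emph{high} if it is torsion free with all HN slopes $>c$, and \emph{low} if it is torsion free with all HN slopes $\le c$. The zero sheaf is both. Cutting the Harder--Narasimhan filtration of a torsion free sheaf $F$ at $c$ gives an exact sequence
\begin{equation}\label{pm}
0\lra F^+\lra F\lra F^-\lra0
\end{equation}
with $F^+$ high and $F^-$ low. Every homomorphism from a high sheaf to a low sheaf is zero. Hence direct sums and torsion free quotients of high sheaves are high, and so is a torsion free sheaf with a high subsheaf of full rank. For the same reason (\ref{pm}) is functorial. \emph{It therefore exists for every torsion free representation $F$.}

For a representation $F$ and $n\ge m_0$, put
\[
\vartheta_n(F):=\sum_{i\in V}\kappa_i(n)\bigl(h^0(F_i(n))-q_i(n)\rk F_i\bigr).
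\]
This equals $\vartheta(F)(n)$ if $F$ is $n$-regular.

\begin{Lem}\label{low}
{\rm i)} If $F\ne0$ is a low representation with all ranks at most $r$, then $\vartheta_n(F)<0$ for all $n\ge m_0$, and $\vartheta(F)<0$.

{\rm ii)} Every semistable representation $E$ of type $\ul P$ is high.
\end{Lem}

\begin{proof}
i) By (B) and (\ref{cut}), $h^0(F_i(n))<q_i(n)\rk F_i$ whenever $F_i\ne0$. This gives the first claim, and the second follows on taking $n$ large.

ii) The torsion of $E$ vanishes, as $\vartheta$ would be positive on it otherwise. Now $\vartheta(E^-)=-\vartheta(E^+)\ge0$, so $E^-=0$ by i).
\end{proof}

\begin{Lem}\label{bounded}
Let $E$ range over the high sheaves with Hilbert polynomial one of the $P_i$, and $F$ over the saturated high subsheaves of $E$, including $E$ itself. There is an $m_1$ such that all these $F$ are $m_1$-regular, and they have only finitely many Hilbert polynomials.
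\end{Lem}

\begin{proof}
The slope of $E$ is the average of its HN slopes, weighted by rank, so $\mu_{\max}(E)-c\le r(\mu(E)-c)$. By (A), all the $E$ are $m_1$-regular for some $m_1$. This applies also to $F\oplus E/F$, which is high and has the same Hilbert polynomial as $E$. Hence $F$ and $E/F$ are $m_1$-regular. In particular, $P(F)(n)$ is an integer between $0$ and $P(E)(n)$ for $n=m_1,\dots,m_1+d$, and these values determine $P(F)$.
\end{proof}

We can thus fix $m\ge\max\{m_0,m_1\}$ with the following property: for every saturated high sub-representation $F$ of a high representation of type $\ul P$, the number $\vartheta_m(F)=\vartheta(F)(m)$ has the same sign ($+$, $0$, or $-$) as the polynomial $\vartheta(F)$.

\subsection*{Sectional semistability}

\begin{Prop}\label{sectional}
A high representation $E$ of type $\ul P$ is semistable if and only if $\vartheta_m(F)\le0$ for all $F\subset E$. In that case, $\vartheta$ and $\vartheta_m$ vanish on the same sub-representations, and these are $m$-regular.
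\end{Prop}

\begin{proof}
Let $\widetilde F$ be the saturation of $F\subset E$ and $F^\dagger:=\widetilde F^+$. This is a saturated high sub-representation of $E$. By additivity of $\vartheta$, left exactness of $H^0$, and Lemma~\ref{low},
\begin{align*}
\vartheta(F)&\le\vartheta(\widetilde F)=\vartheta(F^\dagger)+\vartheta(\widetilde F^-)\le\vartheta(F^\dagger),\\
\vartheta_m(F)&\le\vartheta_m(\widetilde F)\le\vartheta_m(F^\dagger)+\vartheta_m(\widetilde F^-)\le\vartheta_m(F^\dagger).
\end{align*}
In either line, the two ends are equal only if $F=F^\dagger$. Indeed, equality forces $\widetilde F^-=0$, so that $F\subset\widetilde F=F^\dagger$. In the first line it also forces the torsion representation $F^\dagger/F$ to vanish. In the second it forces $H^0(F(m))=H^0(F^\dagger(m))$, and $F^\dagger(m)$ is globally generated. All assertions follow, because $\vartheta(F^\dagger)$ and $\vartheta_m(F^\dagger)$ have the same sign and $F^\dagger$ is $m$-regular.
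\end{proof}

\subsection*{The parameter space}

Let $U_i:=\C^{P_i(m)}$. In the Quot scheme of quotients of $U_i\otimes\Oh_X(-m)$ with Hilbert polynomial $P_i$, let $\fQ_i$ be the schematic closure of the open subscheme of torsion free quotients. We need the following lemma of Simpson (\cite[Lemma~1.17]{Si}, \cite[Prop.~4.4.2]{HL}) and include a proof.

\begin{Lem}\label{limit}
For every quotient $F$ in $\fQ_i(\C)$, there are a torsion free sheaf $F'$ with Hilbert polynomial $P_i$ and a homomorphism $F\to F'$ which is an isomorphism at the generic point of $X$.
\end{Lem}

\begin{proof}
There are a discrete valuation ring $D$ with residue field $\C$ and a $D$-flat sheaf $\cF$ on $X_D$ whose closed fibre is $F$ and whose generic fibre is torsion free. Then $\cF$ is torsion free. Hence it is free at the generic point $\xi$ of the closed fibre, where the local ring of $X_D$ is a discrete valuation ring. For $n\gg0$, the sheaf $\cF^\vee(n)$ is globally generated, so $r_i$ of its sections form a basis at $\xi$. They define an embedding $\cF\subset\Oh_{X_D}(n)^{r_i}$ which is an equality at $\xi$. Let $\cF'\supset\cF$ be the preimage of the $D$-torsion of the cokernel. As $\Oh_{X_D}(n)^{r_i}/\cF'$ is $D$-flat, the closed fibre $F'$ of $\cF'$ embeds into $\Oh_X(n)^{r_i}$. Finally, $\cF'$ is $D$-flat and agrees with $\cF$ on the generic fibre and at $\xi$. So $P(F')=P_i$, and $F\to F'$ is an isomorphism at $\xi$.
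\end{proof}

Put $\fH:=\prod_{a\in A}\Hom(U_{t(a)},U_{h(a)})$. Let
\[
\fT\subset\fH\times\prod_{i\in V}\fQ_i
\]
be the closed subscheme over which the maps $f_a\colon U_{t(a)}\to U_{h(a)}$ descend to the quotient sheaves. Explicitly, if $\cE_i$ and $\cK_i$ are the universal quotients and kernels, $\fT$ is the zero scheme of the vector bundle maps $p_*\cK_{t(a)}(n)\to p_*\cE_{h(a)}(n)$ induced by the $f_a$, for $n\gg0$.

A closed point $z\in\fT$ is thus a representation $U=(U_i;f_a)$ of $Q$ in vector spaces, together with a surjection $U\otimes\Oh_X(-m)\to E$ onto a representation of type $\ul P$. For a sub-representation $U'\subset U$, let $E(U')\subset E$ be the image of $U'\otimes\Oh_X(-m)$, and put
\[
\delta(U'):=\sum_{i\in V}\kappa_i(m)\bigl(\dim U_i'-q_i(m)\rk E(U')_i\bigr).
\]
Note that $\delta(U)=\vartheta(E)(m)=0$.

\begin{Prop}\label{closed}
If $\delta(U')\le0$ for all $U'\subset U$, then $E$ is semistable and $U\to H^0(E(m))$ is an isomorphism.
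\end{Prop}

\begin{proof}
For $F\subset E$, let $U^F\subset U$ be the preimage of $H^0(F(m))$. Since $E(U^F)\subset F$ and $q_i(m)>0$,
\begin{equation}\label{star}
\sum_{i\in V}\kappa_i(m)\bigl(\dim U^F_i-q_i(m)\rk F_i\bigr)\le\delta(U^F)\le0 .
\end{equation}
Subtract the left hand side from $\delta(U)=0$. As $U/U^F$ embeds into $H^0((E/F)(m))$, we obtain $\vartheta_m(E/F)\ge0$ for every quotient $E/F$.

Let $\ol E$ be $E$ modulo its torsion. Then $\vartheta_m(\ol E^{\,-})\ge0$, so $\ol E$ is high by Lemma~\ref{low}. Applying (\ref{star}) to the torsion of $E$ shows that $U\to H^0(\ol E(m))$ is injective.

For each vertex separately, choose $E_i\to E_i'$ as in Lemma~\ref{limit}. Its image $\ol E_i$ is high and has full rank in $E_i'$. So $E_i'$ is high, and hence $m$-regular by Lemma~\ref{bounded}. The injection $U_i\to H^0(E_i'(m))$ is then bijective, since both sides have dimension $P_i(m)$. As $E_i'(m)$ is globally generated, $E_i\to E_i'$ is surjective. It is an isomorphism, because the Hilbert polynomials agree.

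Thus $E$ is high and $U=H^0(E(m))$. Now (\ref{star}) says $\vartheta_m(F)\le0$, and Proposition~\ref{sectional} applies.
\end{proof}

\subsection*{The auxiliary quiver and King's space}

Consider the kernels and images $F$ of the maps $U'\otimes\Oh_X(-m)\to E_i$, for all closed points of the $\fQ_i$ and all subspaces $U'\subset U_i$. They form a bounded family, being parametrized by products of the $\fQ_i$ with Grassmannians. Choose $l_0>m$ such that they are all $l_0$-regular and the immersions in (C) exist for $n\ge l_0$. Then, for $n\ge l_0$,
\begin{equation}\label{span}
U'\otimes H^0(\Oh_X(n-m))\lra H^0(F(n))\ \text{ is onto, and }\ h^0(F(n))=P(F)(n).
\end{equation}
Put $l_j:=l_0+j$ for $j<d$. As $z\in\fT$ and the sub-representation $U'\subset U$ vary, $\delta(U')$ and $\vartheta(E(U'))$ take finitely many values. So, for small $\eps>0$,
\begin{equation}\label{small}
\Bigl|\eps\sum_{j<d}\vartheta(E(U'))(l_j)\Bigr|<|\delta(U')|\qquad\text{whenever }\delta(U')\ne0 .
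\end{equation}
Fix such an $\eps$ for which Lemma~\ref{inter} applies with $\tau_i:=\kappa_i(m)q_i(m)$, and take $l_d$ and the $w_{ij}$ from that lemma.

Let $H_j:=H^0(\Oh_X(l_j-m))$. Enlarge $Q$ to a quiver $\widehat Q$ by adding, for $i\in V$ and $0\le j\le d$, a vertex $(i,j)$ and arrows $i\to(i,j)$ indexed by a basis of $H_j$. It has no oriented cycles. A representation $N=(U',W')$ of $\widehat Q$ in vector spaces consists of a representation $U'$ of $Q$ and linear maps $U'_i\otimes H_j\to W'_{ij}$. Set
\[
\theta(N):=\sum_{i}\kappa_i(m)\dim U_i'-\sum_{i,j}w_{ij}\dim W'_{ij}.
\]
By multiplication of sections, a closed point $z\in\fT$ and a representation $F$ of $Q$ in sheaves give representations of $\widehat Q$,
\[
M(z):=\bigl(U,\ H^0(E_i(l_j))\bigr),\qquad \Phi(F):=\bigl(H^0(F(m)),\ H^0(F_i(l_j))\bigr).
\]

\begin{Thm}\label{compare}
{\rm i)} $M(z)$ is $\theta$-semistable if and only if $E$ is semistable and $U\to H^0(E(m))$ is an isomorphism.

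{\rm ii)} In that case $M(z)=\Phi(E)$, and $\Phi$ is an isomorphism of ordered sets
\[
\{\,F\subset E\mid\vartheta(F)=0\,\}\lra\{\,N\subset\Phi(E)\mid\theta(N)=0\,\}.
\]
In particular, $E$ is stable if and only if $\Phi(E)$ is, and $\gr\Phi(E)\cong\Phi(\gr E)$.
\end{Thm}

\begin{proof}
Let $U'\subset U$ be a sub-representation and $F:=E(U')$. By (\ref{span}), $N=(U',W')$ is a sub-representation of $M(z)$ exactly when $W'_{ij}\supset H^0(F_i(l_j))$ for all $i,j$. Since the $w_{ij}$ are positive, Lemma~\ref{inter} gives
\begin{equation}\label{key}
\theta(N)\le\delta(U')-\eps\sum_{j<d}\vartheta(F)(l_j),
\end{equation}
with equality exactly when $W'_{ij}=H^0(F_i(l_j))$ for all $i,j$. In particular, $\theta(M(z))=0$.

If $M(z)$ is semistable, the case of equality in (\ref{key}) and (\ref{small}) show that $\delta(U')\le0$ for all $U'$. So Proposition~\ref{closed} applies.

Conversely, let $E$ be semistable and $U=H^0(E(m))$. Then $U'\subset H^0(F(m))$, so $\delta(U')\le\vartheta_m(F)\le0$ by Lemma~\ref{low} and Proposition~\ref{sectional}. If $\delta(U')<0$, then $\theta(N)<0$ by (\ref{small}) and (\ref{key}). If $\delta(U')=0$, then $U'=H^0(F(m))$ and $\vartheta_m(F)=0$, whence $\vartheta(F)=0$. Now (\ref{key}) says $\theta(N)\le0$, with equality exactly for $N=\Phi(F)$. This proves i), and shows that every $N$ with $\theta(N)=0$ is $\Phi(F)$ for some $F$ with $\vartheta(F)=0$.

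On the other hand, any $F\subset E$ with $\vartheta(F)=0$ is $m$-regular by Proposition~\ref{sectional}. Hence $F=E(U')$ for $U':=H^0(F(m))$, and $\theta(\Phi(F))=\delta(U')=\vartheta_m(F)=0$. So $\Phi$ and $(U',W')\mapsto E(U')$ are mutually inverse, and both preserve inclusions. Therefore $\Phi$ takes a Jordan--H\"older filtration $(F^k)$ of $E$ to one of $\Phi(E)$. Finally, $\Phi(F^k)/\Phi(F^{k-1})=\Phi(F^k/F^{k-1})$, because $F^{k-1}$ is $m$-regular.
\end{proof}

\begin{Rem}\label{fields}
Since families have geometric fibres over algebraically closed fields $K\supset\C$, we note that Theorem~\ref{compare}, and the fact that semistable representations of type $\ul P$ are torsion free and $m$-regular, hold over $K$ with the same constants. This is the Lefschetz principle. A counterexample, with the sub-representations involved, would be defined over an algebraically closed field of finite transcendence degree over $\C$. Such a field is isomorphic to $\C$ over a countable field of definition of the data fixed above.
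\end{Rem}

\subsection*{The quotient}

Let $\fR$, $G$, and $\pi\colon\fR^{ss}\to\cN$ be as in (D) for $\widehat Q$, $\theta$, and the vector spaces $U_i$ and $W_{ij}:=\C^{P_i(l_j)}$. At a point of $\fR^{ss}$, every map $U_i\otimes H_j\to W_{ij}$ is onto, since otherwise replacing $W_{ij}$ by the image would increase $\theta$. With $\Gr_{ij}$ the Grassmannian of $P_i(l_j)$-dimensional quotients of $U_i\otimes H_j$, we get a morphism
\[
\fR^{ss}\lra\fH\times\prod_{i,j}\Gr_{ij}.
\]
By (C), $\fT$ is a closed subscheme of the target. Let $\fZ$ be its preimage, a \emph{closed} subscheme of $\fR^{ss}$.

We claim that a morphism $S\to\fZ$ is the same as a family $\cE$ of semistable representations of type $\ul P$ together with \emph{frames}
\[
U_i\otimes\Oh_S\cong p_*\cE_i(m),\qquad W_{ij}\otimes\Oh_S\cong p_*\cE_i(l_j),
\]
up to isomorphism. By construction, a morphism to $\fZ$ is a morphism to $\fT$ with $M(z)$ semistable at every geometric point, together with frames of the second kind. By Theorem~\ref{compare} and Remark~\ref{fields}, the fibres of $\cE$ are then semistable and $m$-regular, and by base change the maps $U_i\otimes\Oh_S\to p_*\cE_i(m)$ are isomorphisms, under which $f_a=p_*\varphi_a(m)$. Conversely, a semistable family has torsion free, $m$-regular fibres. So its direct images above are locally free and commute with base change. Frames of the first kind present $\cE_i$ as a family of quotients in $\fQ_i$, and with $f_a:=p_*\varphi_a(m)$ we get a morphism to $\fT$. By Theorem~\ref{compare}, the frames of the second kind lift it to $\fZ$. These constructions are mutually inverse, which proves the claim.

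The group $G$ acts by changing the frames. Hence $\fZ$ is invariant, and the orbits of its closed points are the isomorphism classes of semistable representations of type $\ul P$. Since $G$ is linearly reductive, $\pi$ restricts to a good quotient
\[
\pi\colon\fZ\lra\cM
\]
onto a closed subscheme $\cM\subset\cN$, and this is a categorical quotient over every open subscheme of $\cM$ \cite[Ch.~1, \S2]{GIT}. The scheme $\cM$ is projective because $\cN$ is.

\begin{proof}[Proof of Theorem~\ref{main}]
i) A semistable family over $S$ admits frames locally on $S$. The resulting local morphisms to $\fZ$ differ on overlaps by the action of $G$. So their composites with $\pi$ glue to a morphism $S\to\cM$, independent of all choices. This defines $T$, which sends the tautological family on $\fZ$ to $\pi$.

Any $T'$ sends the tautological family to a morphism $\fZ\to\cM'$. This morphism is invariant, because the pullbacks of the family to $G\times\fZ$ by the action and by the projection are isomorphic. It therefore equals $\rho\circ\pi$ for a unique $\rho$. Every family is locally a pullback of the tautological one, so $T'=h(\rho)\circ T$.

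ii) The map $\pi$ is surjective on closed points. By (D) and Theorem~\ref{compare}, $E$ and $E'$ have the same image if and only if $\Phi(\gr E)\cong\Phi(\gr E')$. This says that the semistable representations $\gr E$ and $\gr E'$ of type $\ul P$ define the same orbit in $\fZ$, that is, $\gr E\cong\gr E'$.

iii) Put $\cM^s:=\cM\cap\cN^s$. By Theorem~\ref{compare}, its preimage in $\fZ$ parametrizes the framed stable families. The argument for i), applied to the quotient $\pi^{-1}(\cM^s)\to\cM^s$, gives the universal property for $\ul{\rm M}^s$. As $\gr E=E$ for stable $E$, part ii) identifies the closed points of $\cM^s$ with the isomorphism classes of stable representations of type $\ul P$.
\end{proof}

\end{document}
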